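\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_p}
\newcommand{\prob}{\mathbb{P}_p}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\po}{\partial^\omega}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title{The sharp isoperimetric profile of supercritical bond percolation in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
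Let $\CC_\infty$ be the infinite cluster of supercritical bond percolation on $\Z^d$, $d\geq3$. We find the least open boundary of a connected subset of $\CC_\infty\cap[-n,n]^d$ of volume at least $v$, to leading order and simultaneously for all $v$ from $1$ to order $n^d$. The answer is one variational formula built from a family of norms. It equals one up to a sharp threshold of order $(\log n)^{d/(d-1)}$, is of order $\log n$ just beyond it, and tends to Gold's isoperimetric law at larger volumes. The key step is to compute the exponential cost of a bottleneck with prescribed volume and boundary. We also prove a shape theorem. Its limit shapes interpolate between Cerf's crystal for large finite clusters and Gold's crystal for Cheeger optimizers.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Motivation}
Much of what is known about random walk on percolation clusters rests on isoperimetric inequalities. Such an inequality has to account for the worst places in the cluster, and the larger the region one inspects, the worse these places are.

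Fix $d\geq3$ and $p\in(p_c(d),1)$, and consider Bernoulli bond percolation on $\Z^d$. Let $\CC_\infty$ be the infinite cluster and $\theta:=\prob(0\in\CC_\infty)$. A vertex set $H$ is \emph{connected} if it is connected by the open edges inside it. We write $\po H$ for the set of open edges with exactly one endpoint in $H$. Our subject is the \emph{isoperimetric profile}
\begin{align}
\vp_n(v):=\min\Big\{|\po H| : H\subset \CC_\infty\cap[-n,n]^d,\ H\text{ connected},\ |H|\geq v\Big\}.
\end{align}
Put $\gamma:=(d-1)/d$. Dead ends in the cluster make $\vp_n(v)=1$ for $v\leq c(\log n)^{1/\gamma}$. On the other hand, $\vp_n(v)\geq cv^\gamma$ for $v\geq C(\log n)^{1/\gamma}$; see Pete \cite{Pete} and the earlier works \cite{BM,MR,Barlow,BBHK}. For volumes comparable to that of the box, Gold \cite{Gold} identified the leading constant and the shape of the optimizers, following the planar work \cite{BLPR}.

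The optimizers in \cite{Gold} are so large that the configuration around them is typical. Smaller sets can seek out atypical regions. Three questions therefore remain. At what volume exactly does isoperimetry set in? What is $\vp_n(v)$ beyond that volume? What do the worst sets look like? We answer all three.

\subsection{Results}
Let $Q$ be a cube of side $L$ with an axis along the unit vector $\nu$. Let $\Xi(Q)$ be the least number of open edges in a cut of $Q$ that is pinned to its equator (see Section~\ref{sec:def}). The norm used in \cite{Gold} is $\beta(\nu)=\lim L^{1-d}\,\E\Xi(Q)$. We work with the family
\begin{align}\label{eq:tau}
\tau_\la(\nu):=-\lim_{L\to\infty}L^{1-d}\log\E\, e^{-\la\,\Xi(Q)},\qquad \la\geq0 .
\end{align}
For $\la>0$ this is a norm. Let $w(\la)$ be the least $\tau_\la$-surface energy of a set of volume $1/\theta$, and let $W_\la$ be the Wulff crystal attaining it. Let $b_*$ be the corresponding minimum for $\beta$. The function $w$ is concave, nondecreasing and bounded, with $w(0)=0$ and slope $b_*$ at zero. Put
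\begin{align}
w(\infty):=\lim_{\la\to\infty}w(\la),\qquad v_n:=\left(\frac{d\log n}{w(\infty)}\right)^{d/(d-1)}.
\end{align}

\begin{thm}\label{thm:profile}
There is $\alpha=\alpha(p,d)>0$ such that almost surely, for every $\e>0$ and all large $n$,
\begin{align}\label{eq:profile}
\left|\,\vp_n(v)-\sup_{\la>0}\frac{w(\la)\,v^{\gamma}-d\log n}{\la}\,\right|\leq 1+\e v^\gamma\qquad\text{for all }1\leq v\leq\alpha n^d .
\end{align}
Moreover, $\vp_n(v)=1$ for $1\le v\leq(1-\e)v_n$, and $\vp_n(v)\geq c\log n$ for $v\geq(1+\e)v_n$, where $c=c(p,d,\e)>0$.
\end{thm}

Theorem~\ref{thm:profile} comes from an exact large deviation estimate. Call a finite connected set $H$ an \emph{$(r,b)$-bottleneck} if
\[
|H|\geq r^d\qquad\text{and}\qquad|\po H|\leq b\,r^{d-1}.
\]
Let $\cE(r,b)$ be the event that some $(r,b)$-bottleneck contains the origin.

\begin{thm}\label{thm:ld}
For every $b\geq0$,
\begin{align}\label{eq:J}
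-\lim_{r\to\infty}r^{1-d}\log\prob\big(\cE(r,b)\big)=J(b):=\sup_{\la\geq0}\big(w(\la)-\la b\big).
\end{align}
\end{thm}

The maximizing $\la$ determines the shape. Say that $H$ is \emph{$\e$-close to $rW_\la$} if $|H|\leq(1+\e)r^d$ and all but at most $\e r^d$ vertices of $H$ lie in one translate of $rW_\la$.

\begin{thm}\label{thm:shape}
Let $0<b<b_*$, let $\la\in(0,\infty)$ attain the supremum in \eqref{eq:J}, and let $\e>0$.

(i) Given $\cE(r,b)$, with probability tending to one as $r\to\infty$, every $(r,b)$-bottleneck containing the origin is $\e$-close to $rW_\la$.

(ii) Let $r_n:=(d\log n/J(b))^{1/(d-1)}$. Almost surely, for all large $n$, every set attaining $\vp_n(r_n^d)$ is $\e$-close to $r_nW_\la$.
\end{thm}

As $b$ runs through $(0,b_*)$, the ratio $r_n^d/v_n$ runs through $(1,\infty)$. Finally, connectedness may be dropped. Define $\widehat\vp_n(v)$ as $\vp_n(v)$, but with the minimum over all subsets of $\CC_\infty\cap[-n,n]^d$ of volume at least $v$.

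\begin{coro}\label{cor:all}
For every $\e>0$ there is $K$ such that almost surely, for all large $n$,
\[
1-\e\leq\frac{\widehat\vp_n(v)}{\min(v/v_n,\ b_*v^\gamma)}\leq1+\e\qquad\text{for all }Kv_n\leq v\leq\alpha n^d .
\]
\end{coro}

So arbitrary sets undergo a second transition, at volume $(b_*v_n)^d\asymp(\log n)^{d^2/(d-1)}$.

\subsection{History and discussion}
The two ends of Theorem~\ref{thm:ld} were known. The event $\cE(r,0)$ says that the cluster of the origin is finite with at least $r^d$ vertices, and its rate was found by Cerf \cite{Cerf3,Cerf}. Thus $w(\infty)$ is Cerf's Wulff constant. That the rate vanishes exactly for $b\geq b_*$ corresponds to the results of Gold \cite{Gold} and to those of Dembin \cite{Dembin} on the anchored profile. To our knowledge the rate and the shapes for $0<b<b_*$ are new, as are the formula \eqref{eq:profile} and the sharp threshold. On general transitive graphs, cluster tails and anchored isoperimetry were recently obtained up to constants \cite{DERST,DLRSV}.

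Several ingredients have precedents. Rossignol and Th\'eret \cite{RT} studied the lower tail of the minimal cut in a cylinder, and $\tau_\la$ is the Laplace transform counterpart of their rate function. Dembin and Th\'eret \cite{DT} proved a large deviation principle for cutsets in a fixed bounded domain. At positive temperature, Wouts \cite{Wouts} introduced the analogue of $\tau_\la$ for the dilute Ising model, along with its Wulff crystals and its duality with the lower tail of the surface tension. Our upper bound follows Cerf's scheme of coarse graining, covering and separation \cite{Cerf}, and it treats small contours in the spirit of \cite{BIV}.

The additional difficulty here is that a bottleneck chooses both its shape and the distribution of its open edges over its boundary. Constructing one gives an infimum over shapes of a supremum over $\la$. Excluding one gives the same two operations in the opposite order. We show that they commute by describing a shape through its surface area measure. In that variable the energy is linear, and the volume constraint is convex by the Kneser--S\"uss inequality.

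All of our results are first order asymptotics. We obtain no rates of convergence, and we do not settle the questions in \cite{Gold} about facets, corners or uniform convergence.

\subsection{Outline}
Section~\ref{sec:norm} constructs the norms $\tau_\la$. Section~\ref{sec:lower} turns polytopes into bottlenecks, which gives the lower bound on $\prob(\cE(r,b))$. Section~\ref{sec:coarse} goes the other way and attaches a set of bounded perimeter to every bottleneck. Section~\ref{sec:final} uses these sets to prove the matching upper bound, and then deduces the main results. The results we quote are stated in the appendix.

\subsection{Open problems}
\emph{(1) Regularity in $\la$.} Is $w$ strictly concave and differentiable? Are the crystals $W_\la$ pairwise distinct?

\emph{(2) The threshold window.} How far past the volume of the largest dead end must $v$ be for $\vp_n(v)$ to reach a given value $j$, where $1\ll j\ll\log n$?

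\section{Definitions and notation}\label{sec:def}

\subsection{Cuts in cubes}
For $A\subset\Z^d$, let $\pa A$ be the set of all edges with exactly one endpoint in $A$. Diameters of vertex sets are taken in $\ell^\infty$. Two vertices are \emph{$*$-adjacent} if their $\ell^\infty$-distance is one. Constants $c,C>0$ may change from line to line.

An \emph{oriented cube} is a closed cube $Q\subset\R^d$, in any position, together with a unit vector $\nu$ along one of its axes. We call $\nu$ its \emph{normal} and write $Q^\circ$ for its interior. If $x$ is the center, put $S_Q:=\{y:(y-x)\cdot\nu\leq0\}$. Let $\mathrm{E}(Q)$ be the set of edges with an endpoint in $Q^\circ$, and define
\begin{align}
\Xi(Q):=\min\Big\{|\po A\cap \mathrm{E}(Q)| : A\subset\Z^d\text{ agrees with }S_Q\text{ outside }Q^\circ\Big\}.
\end{align}
For $Q$ of side $L\geq1$, put $f_\la(Q):=-L^{1-d}\log\E e^{-\la\Xi(Q)}$. The competitor $S_Q\cap\Z^d$ has at most $C(d)L^{d-1}$ boundary edges in $\mathrm{E}(Q)$, and $\Xi(Q)=0$ if they are all closed. Hence
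\begin{align}\label{eq:fbounds}
\la\mapsto f_\la(Q)\text{ is concave, nondecreasing and $C(d)$-Lipschitz, and }0\leq f_\la(Q)\leq C(p,d).
\end{align}

\subsection{Surface energies}
Let $\tau$ be a norm, $\Omega$ an open set and $F$ a set of finite perimeter, with reduced boundary $\pa^*F$ and outer normal $\nu_F$. Put
\[
\cI_\tau(F;\Omega):=\int_{\pa^*F\cap\Omega}\tau(\nu_F)\,d\mathcal{H}^{d-1}.
\]
We omit $\Omega$ when it is $\R^d$, write $\per$ for the Euclidean case, and abbreviate $\cI_{\tau_\la}$ to $\cI_\la$. Standard facts about these notions can be found in \cite{Maggi}. Let
\[
\widehat W_\tau:=\{x:x\cdot\nu\leq\tau(\nu)\text{ for all }\nu\},\qquad\kappa_\tau:=d\vol(\widehat W_\tau)^{1/d}.
\]
Wulff's inequality states that $\cI_\tau(F)\geq\kappa_\tau\vol(F)^\gamma$, with equality for dilates of $\widehat W_\tau$. So $W_\la$ is the dilate of $\widehat W_{\tau_\la}$ of volume $1/\theta$, and $w(\la)=\kappa_{\tau_\la}\theta^{-\gamma}$ and $b_*=\kappa_\beta\theta^{-\gamma}$.

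\section{The norms $\tau_\la$ and their Wulff crystals}\label{sec:norm}

\subsection{Patching cuts together}
One construction serves both here and in Section~\ref{sec:lower}. Let $O$ be the interior of a convex polytope. Let $P$ be a finite union of full-dimensional convex polyhedra with $\mathcal{H}^{d-1}(\pa P\cap\pa O)=0$. Suppose that $\pa P\cap O$ consists of faces with areas $a_j$ and outer normals $\nu_j$. For each $j$, fix an oriented cube $Q^{(j)}$ with normal $\nu_j$, all of the same side $m\geq8d$.

\begin{lem}\label{lem:patch}
For large $r$ there is a deterministic family of oriented cubes in $rO$ with disjoint edge sets, each meeting $\pa(rP)$, which consists of $N_j$ lattice translates of $Q^{(j)}$ for each $j$, where $N_j/r^{d-1}\to a_j(m+4d)^{1-d}$. It has the following property. Let $X_r$ be the sum of $\Xi$ over the family. In every configuration there is $A\subset\Z^d$, agreeing with $rP$ outside the interiors of these cubes, such that at most
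\begin{align}\label{eq:patch}
X_r+\Big(\frac{C(d)}{m}\sum_ja_j+o(1)\Big)r^{d-1}
\end{align}
edges of $\po A$ have an endpoint in $rO$.
\end{lem}

\begin{proof}
In the $j$-th face of $\pa(rP)\cap rO$, lay a square grid of mesh $m+4d$ aligned with $Q^{(j)}$. Discard the grid points within distance $C(P,O)m$ of the relative boundary of the face. Center a copy of $Q^{(j)}$ at each remaining point, and move it by at most $\sqrt d$ to make it a lattice translate of $Q^{(j)}$. If $C(P,O)$ is large, these cubes lie in $rO$ at mutual distances greater than $2$. Within distance $2$ of each such cube $Q$, the set $rP$ coincides with a translate of $S_Q$ by at most $d$.

Let $A$ agree with a minimizer for $\Xi(Q)$ in each $Q^\circ$, and with $rP$ elsewhere. An edge of $\po A$ is either counted by one of the $\Xi(Q)$, or has an endpoint that lies in none of the $Q^\circ$ and is within distance $d$ of $\pa(rP)$. Away from the relative boundaries of the faces, the cubes leave a fraction at most $C(d)/m$ of each face uncovered. The remaining parts contribute $O(r^{d-2})$ edges.
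\end{proof}

\subsection{Defining the norms}

\begin{prop}\label{prop:norm}
For an oriented cube $Q$ with normal $\nu$, the limit $\tau_\la(\nu):=\lim_{r\to\infty}f_\la(rQ)$ exists and does not otherwise depend on $Q$. For $\la>0$, its homogeneous extension is a norm. Moreover $\tau_\la\leq\la\beta$, and $\tau_\la/\la\to\beta$ uniformly on the unit sphere as $\la\downarrow0$.
\end{prop}

\begin{proof}
We may take $Q$ of side one. Apply Lemma~\ref{lem:patch} with $O=Q^\circ$ and any $P$ that agrees with $S_Q$ outside $Q^\circ$. The set $A$ is a competitor for $\Xi(rQ)$, so independence gives
\begin{align}\label{eq:sub}
\limsup_{r\to\infty}f_\la(rQ)\leq\sum_ja_j\Big(f_\la(Q^{(j)})+\frac{C(d)\la}{m}\Big).
\end{align}
First take $P=S_Q$ and $Q^{(1)}=mQ'$, where $Q'$ is any unit cube with normal $\nu$. Letting $m\to\infty$ shows that $\limsup_rf_\la(rQ)\leq\liminf_mf_\la(mQ')$. This proves the first claim.

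Next let $\nu=x_1+x_2$ with $x_1,x_2$ linearly independent, and let $\eta>0$. Replace most of the equatorial square of $Q$ by a fine sawtooth surface with normals along $x_1$ and $x_2$. This gives a set $P$ whose faces in $Q^\circ$ with normal $x_i/|x_i|$ have total area at most $|x_i|$, apart from faces of total area at most $\eta$. Letting $m\to\infty$ and then $\eta\to0$ in \eqref{eq:sub} gives $\tau_\la(\nu)\leq\tau_\la(x_1)+\tau_\la(x_2)$. The symmetry $x\mapsto-x$ shows that $\tau_\la$ is even.

Jensen's inequality gives $\tau_\la\leq\la\beta$. Theorem~\ref{thm:RT} gives
\[
\tau_\la(\nu)\geq\min\big(\la(\beta(\nu)-\e),\,c(\e,\nu)\big)\qquad\text{for all }\e>0.
\]
So $\tau_\la(\nu)>0$, and $\tau_\la/\la\to\beta$ pointwise. This convergence is monotone by concavity in $\la$, hence uniform by Dini's theorem.
\end{proof}

\subsection{The rate function}
By \eqref{eq:fbounds}, $w$ is an infimum of concave nondecreasing functions, and it is bounded. By Proposition~\ref{prop:norm}, $w(\la)\leq\la b_*$ and $w(\la)/\la\to b_*$ as $\la\downarrow0$. In particular $w$ is continuous, and for $0<b<b_*$ the supremum in \eqref{eq:J} is attained in $(0,\infty)$.

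The function $J$ is finite, convex, nonincreasing and lower semicontinuous on $[0,\infty)$, and therefore continuous. It is positive exactly on $[0,b_*)$. Hence it is a decreasing homeomorphism from $[0,b_*]$ onto $[0,w(\infty)]$. For $u\geq0$ put
\begin{align}\label{eq:psi}
\psi(u):=\sup_{\la>0}\frac{w(\la)-u}{\la}=\min\{b\geq0:J(b)\leq u\}.
\end{align}
Thus $\psi$ is the inverse of $J$ on $[0,w(\infty)]$, and it vanishes beyond $w(\infty)$.

\begin{rmk}
Let $\la$ be a maximizer for $b$. As $b\uparrow b_*$ we have $w(\la)/\la\geq b\to b_*$, while $\tau_\la/\la\leq\beta$. So the Wulff body of $\tau_\la/\la$ lies in that of $\beta$ and has almost the same volume. Hence $W_\la$ converges to a dilate of Gold's crystal. Likewise, $\tau_\la$ is at most Cerf's surface tension, which is the decay rate of $\prob(\Xi=0)$, and $w(\la)\geq J(b)\to w(\infty)$ as $b\downarrow0$. Theorem~\ref{thm:ld} identifies $w(\infty)$ with Cerf's constant, so in this limit $W_\la$ converges to a dilate of Cerf's crystal.
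\end{rmk}

\section{Building bottlenecks}\label{sec:lower}

\subsection{Choosing a polytope}
Let $\mathcal{P}$ be the set of convex polytopes of volume greater than $1/\theta$. Approximating the Wulff crystal by polytopes shows that $w(\la)=\inf_{P\in\mathcal{P}}\cI_\la(P)$.

\begin{lem}\label{lem:minimax}
For $b>0$ we have $\displaystyle\inf_{P\in\mathcal{P}}\,\sup_{\la\geq0}\big(\cI_\la(P)-\la b\big)=J(b)$.
\end{lem}

\begin{proof}
The inequality ``$\geq$'' is clear. For $P$ with facet areas $a_j$ and normals $\nu_j$, let $\mu_P:=\sum_ja_j\delta_{\nu_j}$. For $t>0$, the measure $t\mu_P$ belongs to the dilate $t^{1/(d-1)}P$, for which $\vol^\gamma$ is multiplied by $t$. So Theorem~\ref{thm:KS} implies that $\mathcal{M}:=\{\mu_P:P\in\mathcal{P}\}$ is convex.

The function $g(\mu,\la):=\int\tau_\la\,d\mu-\la b$ is affine in $\mu$, and concave and continuous in $\la$. For any $\Lambda\geq1$, the minimax theorem \cite{Fan} gives
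\[
\inf_{\mu\in\mathcal{M}}\max_{0\leq\la\leq\Lambda}g(\mu,\la)=\max_{0\leq\la\leq\Lambda}\big(w(\la)-\la b\big)\leq J(b).
\]
Given $\e\in(0,1)$, choose $\mu$ whose maximum is at most $J(b)+\e$. Evaluating at $\la=1$ bounds the mass of $\mu$ independently of $\Lambda$ and $\e$. The norms $\tau_\la$ are uniformly bounded on the sphere. So if $\Lambda$ was chosen large enough, then $g(\mu,\la)\leq0$ for all $\la>\Lambda$.
\end{proof}

\subsection{From polytopes to bottlenecks}

\begin{lem}\label{lem:giant}
Let $P\in\mathcal{P}$ contain the origin in its interior. There are $s<1$ and $c>0$ such that for large $r$, with probability at least $1-e^{-cr}$, the set $srP$ contains a connected set of at least $r^d$ vertices.
\end{lem}

\begin{proof}
Choose $s'<s<1$ and a small $\e>0$ with $(\theta-\e)\vol(s'P)>1$. Tile space by lattice cubes of side $L=\lfloor\delta r\rfloor$ and keep those meeting $s'rP$. They form a $*$-connected family. If $\delta$ is small, their threefold enlargements lie in $srP$.

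Apply Theorem~\ref{thm:Pis} to each tile with parameter $\e$, and to each enlargement with parameter $\e/3$. With the required probability, each tile has a component with at least $(\theta-\e)L^d$ vertices, and the components of neighboring tiles are joined inside an enlargement.
\end{proof}

\begin{prop}\label{prop:lower}
(i) For $b>0$ we have $\liminf_{r\to\infty}r^{1-d}\log\prob(\cE(r,b))\geq-J(b)$.

(ii) There is an integer $D=D(p,d)$ such that for $b>b_*$ and large $r$, the box $[-Dr,Dr]^d$ contains an $(r,b)$-bottleneck with probability at least $1-e^{-c(b)r}$.
\end{prop}

\begin{proof}
Let $0<b'<b''<b$, and let $P\in\mathcal{P}$ contain the origin in its interior. Apply Lemma~\ref{lem:patch} with $O$ the interior of $2P$, taking for $Q^{(j)}$ the $m$-fold dilates of fixed unit cubes. Choose $m$ so large that the second term in \eqref{eq:patch} is eventually at most $(b-b'')r^{d-1}$. For large $r$, the set $A$ satisfies $srP\cap\Z^d\subset A\subset2rP$.

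Suppose that $X_r<b''r^{d-1}$ and that the event of Lemma~\ref{lem:giant} occurs. These events are independent for large $r$. Then $A$ has a connected component $H$ with $|H|\geq r^d$. Since $\po H\subset\po A$, the set $H$ is an $(r,b)$-bottleneck in $2rP$.

(i) The variable $X_r$ is a sum of independent bounded variables of finitely many types, with converging frequencies. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives
\[
\liminf_{r\to\infty}r^{1-d}\log\prob\big(X_r<b''r^{d-1}\big)\geq-\sup_{\la\geq0}\Big(\sum_ja_jf_\la(Q^{(j)})-\la b'\Big).
\]
By translation invariance, the probability that $2rP$ contains a bottleneck is at most $C(P)r^d\,\prob(\cE(r,b))$. So the same lower bound holds for $\prob(\cE(r,b))$.

By \eqref{eq:fbounds}, the supremum can be restricted to a bounded interval independent of $m$. On this interval $f_\la(Q^{(j)})\to\tau_\la(\nu_j)$ uniformly as $m\to\infty$. So the right side tends to $-\sup_\la(\cI_\la(P)-\la b')$. Optimize over $P$ by Lemma~\ref{lem:minimax} and let $b'\uparrow b$.

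(ii) Take $b'>b_*$. Choose $P$ so close to the Wulff crystal of $\beta$ that $\cI_\beta(P)<b'$ and $2P\subset[-D,D]^d$, with $D$ independent of $b$. For large $m$ and $r$ we have $\E X_r\leq b'r^{d-1}$. Conclude by Hoeffding's inequality and Lemma~\ref{lem:giant}.
\end{proof}

\subsection{Closing the last edges}

\begin{prop}\label{prop:zero}
The bound in Proposition~\ref{prop:lower}(i) also holds for $b=0$.
\end{prop}

\begin{proof}
When the cluster of the origin is finite, let $T$ be the set of edges joining it to $\CC_\infty$. These edges are closed. Let $b>0$ and $B:=br^{d-1}$. On $\cE(r,b)$, choose a bottleneck $H\ni0$ for which $S:=\po H$ is as small as possible, and close the edges of $S$. Then $H$ becomes the cluster of the origin.

In the new configuration $S\subset T$. Indeed, if an edge of $S$ led to a finite cluster, then adding that cluster to $H$ would give a bottleneck with smaller boundary in the old configuration. Therefore, for $x\in(0,1)$ and $y:=xp/(1-p)$,
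\[
\prob(\cE(r,b))\leq\sum_{|S|\leq B}\Big(\frac{p}{1-p}\Big)^{|S|}\prob\big(\cE(r,0),\,S\subset T\big)\leq x^{-B}\,\E\big[(1+y)^{|T|};\,\cE(r,0)\big].
\]
By Theorem~\ref{thm:Pete}(i), $\E[e^{c|T|};0\notin\CC_\infty]<\infty$ for some $c>0$. If $y<c$, H\"older's inequality bounds the last expectation by $C\,\prob(\cE(r,0))^{1-y/c}$. Since $J(b)\leq J(0)$, Proposition~\ref{prop:lower}(i) yields
\[
(1-y/c)\liminf_{r\to\infty}r^{1-d}\log\prob(\cE(r,0))\geq-J(0)-b\log(1/x).
\]
Let $b\to0$ and then $x\to0$.
\end{proof}

\section{Coarse graining}\label{sec:coarse}

We now replace a bottleneck $H$ by a set $U$ whose full edge boundary is of surface order. Apart from a small exceptional set $N$, membership in $U$ will decide membership in $H$ for every vertex on a long open path that avoids $\po H$. Put $\Lambda_r:=[-r^{d+1},r^{d+1}]^d$.

\begin{prop}\label{prop:coarse}
Given $b\geq0$ and $t>0$, there is $K$ such that the following holds for every $\eta>0$ and all large $r$, with probability at least $1-e^{-tr^{d-1}}$. For every $(r,b)$-bottleneck $H\ni0$ there are vertex sets $U\subset\Lambda_r$ and $N$ such that:

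(a) $|\pa U|\leq Kr^{d-1}$ and $|N|\leq Kr^{d-1}$.

(b) $H\subset U\cup N$ and $|H|\leq\theta|U|+\eta r^d$.

(c) Every open path in $2\Lambda_r$ of diameter at least $\sqrt r$ from $U\setminus N$ to $\Z^d\setminus(U\cup N)$ uses an edge of $\po H$.
\end{prop}

The rest of this section is the proof.

\subsection{Labelling blocks}
Let $k$ be an even integer. The \emph{blocks} are the sets $B_x:=kx+\{0,\dots,k-1\}^d$, which we identify with their indices $x\in\Z^d$. Let $B_x^+$ be the union of $B_x$ and its $*$-neighbors. Call $x$ \emph{good} if $B_x$ contains an open path of diameter at least $k/2$, and all open paths in $B_x^+$ of diameter at least $k/2$ are joined by open paths in $B_x^+$. Otherwise call it \emph{bad}. By Theorem~\ref{thm:Pis}, the probability $q(k)$ that a block is bad tends to zero. We fix a large $k=k(p,d)$ in Lemma~\ref{lem:peierls}. In particular, all $*$-components of bad blocks are almost surely finite.

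Given a finite set $H$, call $x$ \emph{dirty} if it is bad or if $B_x^+$ contains an endpoint of an edge of $\po H$. Otherwise call it \emph{clean}. For clean $x$, the open paths of diameter at least $k/2$ in $B_x^+$ lie all in $H$ or all outside $H$. Give $x$ the \emph{label} $1$ or $0$ accordingly. Two $*$-adjacent clean blocks have the same label.

Let $\ell:=\lceil(\log r)^2\rceil$. A $*$-component of dirty blocks is \emph{small} if its diameter, in block units, is less than $\ell$. Otherwise it is \emph{large}. Let $Z$ be the union of the large components.

The \emph{filling} $\overline\Gamma$ of a small component $\Gamma$ is its union with the finite $*$-components of its complement. It has the same diameter as $\Gamma$, so it is disjoint from $Z$. The \emph{rim} of $\overline\Gamma$ consists of the blocks outside $\overline\Gamma$ that are $*$-adjacent to it. The rim is clean, and it is $*$-connected by Lemma~\ref{lem:Timar}, so it carries a single label. Any two fillings are nested or disjoint. The rim of a maximal filling $\overline\Gamma$ meets no filling: if a rim block lay in a finite $*$-component of the complement of $\Gamma'$, then so would $\Gamma$, and $\overline\Gamma$ would not be maximal.

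Define $\chi$ on the blocks outside $Z$ as follows. On a maximal filling, $\chi$ is the label of its rim. Every other block outside $Z$ is clean, and there $\chi$ is its label.

\begin{lem}\label{lem:labels}
(i) The function $\chi$ takes equal values on $*$-adjacent blocks outside $Z$.

(ii) Suppose that an open path of diameter at least $k(\ell+3)$ uses no edge of $\po H$ and starts at $y\in B_x$, where $x\notin Z$. Then $y\in H$ if and only if $\chi(x)=1$.
\end{lem}

\begin{proof}
If one of two $*$-adjacent blocks lies in a maximal filling, then the other lies in that filling or in its rim. If neither does, both are clean. This proves (i).

The path in (ii) lies wholly in $H$ or wholly outside it. It visits a clean block $x'$ with label $\chi(x)$: either $x$ itself, or a block of the rim of the maximal filling containing $x$, which the path is long enough to leave. The path has a subpath of diameter at least $k/2$ in $B_{x'}^+$, and (ii) follows.
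\end{proof}

\subsection{A Peierls estimate}
Let $Z_0$ be the union of the large components that contain a block meeting $2\Lambda_r$.

\begin{lem}\label{lem:peierls}
If $k=k(p,d)$ is large enough, then for $K_0\geq4\cdot3^db+1$ and large $r$,
\[
\prob\big(\exists\text{ finite }H:\ |\po H|\leq br^{d-1},\ |Z_0|\geq K_0r^{d-1}\big)\leq e^{-K_0r^{d-1}}.
\]
\end{lem}

\begin{proof}
Suppose $|Z_0|=s\geq K_0r^{d-1}$. Then $Z_0$ has at most $s/\ell$ components, each rooted at a block meeting $2\Lambda_r$. Since $\ell/\log r\to\infty$, there are at most $2^s$ choices for the roots when $r$ is large. There are at most $2^s$ choices for the sizes of the components, and at most $C(d)^s$ for their shapes.

At most $2\cdot3^dbr^{d-1}\leq s/2$ dirty blocks are good. So $Z_0$ contains at least $s/(2\cdot3^d)$ bad blocks whose enlargements are disjoint, and there are at most $2^s$ ways to specify them. The probability in question is thus at most
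\[
\sum_{s\geq K_0r^{d-1}}\Big(8C(d)\,q(k)^{1/(2\cdot3^d)}\Big)^s.
\]
Choose $k$ so that the bracket is at most $e^{-2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coarse}}
Choose $M$ and $K_0$ large in terms of $b$ and $t$. By Theorem~\ref{thm:Pete}(ii) and Lemma~\ref{lem:peierls}, outside an event of probability $e^{-(t+1)r^{d-1}}$, every $(r,b)$-bottleneck $H\ni0$ has $|H|\leq Mr^d$ and $|Z_0|\leq K_0r^{d-1}$. Let $U$ be the union of the blocks with $\chi=1$, and let $N$ be the union of the blocks of $Z_0$.

A clean block with label $1$ meets $H$. So $U$ lies within $\ell^\infty$-distance $k(\ell+2)$ of $H$, and hence in $\Lambda_r$. By Lemma~\ref{lem:labels}(i), every edge of $\pa U$ ends in $N$. This proves (a). Lemma~\ref{lem:labels}(ii), applied at both ends of a path, proves (c). Every vertex of $H$ starts an open path in $H$ of diameter at least $(r-1)/2$, so the same lemma gives $H\subset U\cup N$.

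It remains to bound $|H|$. Let $\eta'>0$, and let $Y$ be the set of vertices joined by an open path to $\ell^\infty$-distance $m$. Fix $m$ so that $\prob(0\in Y)<\theta+\eta'$. Partition $\Z^d$ into cubes of side $\lceil\eta'r\rceil$. The set $Y$ has finite range of dependence. So by Hoeffding's inequality, outside an event of probability $e^{-cr^d}$, it has density at most $\theta+\eta'$ in each of these cubes that meets $\Lambda_r$.

Let $U'$ be the union of the cubes of which $U$ occupies more than half. The Poincar\'e inequality in each cube gives $|U\triangle U'|\leq C\eta'r|\pa U|\leq C\eta'Kr^d$. As $H\subset Y$ for large $r$,
\[
|H|\leq|U\cap Y|+|N|\leq(\theta+\eta')|U|+C\eta'Kr^d+Kr^{d-1}.
\]
Finally $|U|\leq CK^{1/\gamma}r^d$ by (a) and the isoperimetric inequality of $\Z^d$. Taking $\eta'$ small gives (b). \qed

\section{Upper bounds and main results}\label{sec:final}

A bottleneck need not fit in a box of side comparable to $r$. We therefore prove an exponential moment bound in one such box, and then multiply it over the few boxes that carry most of the volume. In the next two subsections $\la>0$ is fixed.

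\subsection{An estimate in one cell}
Let $R\geq3$ and $r$ be integers, and let $\Omega:=(0,R)^d$. A \emph{cell} is a translate of $\{0,\dots,Rr-1\}^d$; we describe the one at the origin. Consider triples $(S,U,N)$ in which $S$ is a set of edges of the cell and $U,N$ are sets of its vertices. Put
\[
F_U:=r^{-1}\bigcup_{x\in U}\big(x+[0,1)^d\big).
\]
Given $K$, call the triple \emph{admissible} if $\per(F_U;\Omega)\leq K$, if $|N|\leq Kr^{d-1}$, and if every open path in the cell of diameter at least $\sqrt r$ from $U\setminus N$ to the complement of $U\cup N$ uses an edge of $S$. Admissibility depends only on the edges of the cell. The family
\[
\mathcal{K}:=\{F\subset\Omega:\per(F;\Omega)\leq K\}
\]
is compact in $L^1$.

\begin{lem}\label{lem:cell}
Let $G:\mathcal{K}\to\R$ be continuous in $L^1$ and satisfy $G(F)\leq\cI_\la(F;\Omega)$. Then, as $r\to\infty$,
\begin{align}\label{eq:cell}
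\E\Big[\max_{(S,U,N)\text{ admissible}}\exp\big(r^{d-1}G(F_U)-\la|S|\big)\Big]\leq e^{o(r^{d-1})}.
\end{align}
\end{lem}

\begin{proof}
Fix $\e\in(0,1/8)$ and $F\in\mathcal{K}$. Lemma~\ref{lem:cover}, with $\e^2$ in place of $\e$, gives disjoint oriented cubes $Q_i\subset\Omega$ with sides $s_i$ and normals $\nu_i$. Note that $\sum_is_i^{d-1}\leq C(\la,K)$. Choose a neighborhood $\mathcal{U}$ of $F$ in which every $F'$ satisfies
\[
G(F')\leq G(F)+\e,\qquad\vol\big((F'\triangle S_{Q_i})\cap Q_i\big)\leq2\e^2s_i^d\quad\text{for all }i.
\]
Let $(S,U,N)$ be admissible with $F_U\in\mathcal{U}$. We claim that for large $r$,
\begin{align}\label{eq:sep}
\Xi(rQ_i)\leq|S\cap\mathrm{E}(rQ_i)|+C(d)\,\e\,(rs_i)^{d-1}.
\end{align}

Write $Q=rQ_i$ and $L=rs_i$. Let $h(x)$ be the signed height of $x$ above the equatorial plane of $Q$. Call a vertex of $Q^\circ$ \emph{wrong} if it lies in $N$ or in $U\triangle S_Q$. For large $r$ there are at most $3\e^2L^d$ wrong vertices. By the pigeonhole principle there is $h_0\in[\e L,2\e L]$ such that the layers
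\[
T^\pm:=\{x\in Q^\circ\cap\Z^d:h_0\leq\pm h(x)\leq h_0+1\}
\]
contain at most $6\e L^{d-1}$ wrong vertices together.

Let $V:=\{x\in Q^\circ\cap\Z^d:|h(x)|\leq h_0+1\}$. Let $A_0$ consist of the vertices that can be reached from a vertex of $T^-$ that is not wrong by an open path in $V$ avoiding $S$. By admissibility, every vertex of $A_0\cap T^+$ is wrong. Let $A$ agree with $A_0$ in $V$ and with $S_Q$ elsewhere. This is a competitor for $\Xi(Q)$.

An edge of $\po A\cap\mathrm{E}(Q)$ has at least one endpoint in $V$. If both endpoints lie in $V$, the edge belongs to $S$. If it leaves $V$ through the lateral boundary of $Q$, it is one of at most $C(d)\e L^{d-1}$ edges. Otherwise its endpoint in $V$ is a wrong vertex of $T^+\cup T^-$. This proves \eqref{eq:sep}.

So the maximum in \eqref{eq:cell}, restricted to $F_U\in\mathcal{U}$, is at most
\[
\exp\Big(r^{d-1}\big(\cI_\la(F;\Omega)+C(\la,K)\e\big)-\la\sum_i\Xi(rQ_i)\Big).
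\]
The variables $\Xi(rQ_i)$ are independent for large $r$, and $\sum_is_i^{d-1}\tau_\la(\nu_i)\geq\cI_\la(F;\Omega)-\e$. By Proposition~\ref{prop:norm}, the expectation of the last display is at most $\exp(C(\la,K)\e r^{d-1})$ for large $r$. Finitely many such neighborhoods cover $\mathcal{K}$, and $\e$ was arbitrary.
\end{proof}

We now choose $G$. With the notation of Theorem~\ref{thm:FMP} for $\tau=\tau_\la$, put
\[
\mathcal{W}(E):=\kappa_{\tau_\la}\vol(E)^\gamma\big(1+c_d\,\mathsf{A}(E)^2\big),
\]
and $\mathcal{W}(E):=0$ for null sets. This functional is continuous in $L^1$, and $\mathcal{W}\leq\cI_\la$. Let $\Omega_a:=(a,R-a)^d$, let $C_\la$ be the maximum of $\tau_\la$ on the unit sphere, and define
\begin{align}\label{eq:G}
G(F):=\min_{0\leq a\leq1}\mathcal{W}(F\cap\Omega_a)-C_\la\vol(F\setminus\Omega_1).
\end{align}
Then $G$ is continuous. For almost every $a\in(0,1)$,
\[
\cI_\la(F\cap\Omega_a)\leq\cI_\la(F;\Omega)+C_\la\mathcal{H}^{d-1}(F\cap\pa\Omega_a).
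\]
The integral of $\mathcal{H}^{d-1}(F\cap\pa\Omega_a)$ over $a\in(0,1)$ is $\vol(F\setminus\Omega_1)$. Hence $G(F)\leq\cI_\la(F;\Omega)$, and Lemma~\ref{lem:cell} applies.

\subsection{Excluding bottlenecks}

\begin{prop}\label{prop:upper}
For every $b\geq0$,
\[
\limsup_{r\to\infty}r^{1-d}\log\prob(\cE(r,b))\leq-\big(w(\la)-\la b\big).
\]
Moreover, for every $\e>0$ there is $\zeta>0$, independent of $b$, with the following property. The event that the origin lies in an $(r,b)$-bottleneck that is not $\e$-close to $rW_\la$ satisfies the same bound with $w(\la)+\zeta$ in place of $w(\la)$.
\end{prop}

\begin{proof}
Rounding $r$ down changes $b$ and $\e$ by $o(1)$, so we take $r$ to be an integer. Apply Proposition~\ref{prop:coarse} with $t=w(\la)+1$ and a small $\eta>0$, and work on its event. Let $H\ni0$ be an $(r,b)$-bottleneck with associated sets $U$ and $N$, and define $F:=F_U\subset\R^d$ as above. Then
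\[
\per(F)\leq K,\qquad(1-\eta)/\theta\leq\vol(F)\leq V_0:=CK^{1/\gamma}.
\]

\emph{Step 1: localization.} Fix an integer $R\geq\max(3,2dV_0/\eta)$. Consider the $R$ partitions of $\R^d$ into cubes of side $R$ with corners in $i(1,\dots,1)+R\Z^d$, where $0\leq i<R$. After scaling by $r$, these cubes become cells. Almost every point lies within distance one of the boundary of its cube for at most $2d$ values of $i$. So for some partition, which we now fix, the part of $F$ within distance one of these boundaries has volume at most $\eta$.

Call a cube \emph{heavy} if it contains volume at least $\delta$ of $F$. By the relative isoperimetric inequality, the other cubes contain total volume at most $C\delta^{1/d}K$. Choose $\delta$ so small that this is at most $\eta$. There are at most $V_0/\delta$ heavy cubes, and their cells meet $\Lambda_r$. So the number of possibilities for the partition and its heavy cubes is polynomial in $r$.

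\emph{Step 2: the cost.} Let $F_j$ be the parts of $F$ in the heavy cubes, translated into $\Omega$. By Proposition~\ref{prop:coarse}, the restriction of $(\po H,U,N)$ to each heavy cell is admissible. So the product over the heavy cells of the maxima in \eqref{eq:cell} is at least $\exp(r^{d-1}(\sum_jG(F_j)-\la b))$. For disjoint cells these maxima are independent. Markov's inequality, Lemma~\ref{lem:cell} and a union bound show that for every $g\in\R$, the probability that some such $H$ has $\sum_jG(F_j)\geq g$ is at most
\begin{align}\label{eq:cost}
\exp\big(-r^{d-1}(g-\la b-o(1))\big).
\end{align}

Let $E_j\subset F_j$ attain the minimum in \eqref{eq:G}, and put $m_j:=\vol(E_j)$, with $m_1$ the largest. By Step 1,
\begin{align}\label{eq:masses}
\sum_jG(F_j)\geq\sum_j\mathcal{W}(E_j)-C_\la\eta,\qquad\sum_jm_j\geq\vol(F)-2\eta\geq\frac{1-\eta}{\theta}-2\eta.
\end{align}
Since $\sum_jm_j^\gamma\geq(\sum_jm_j)^\gamma$, every $H$ satisfies $\sum_jG(F_j)\geq w(\la)-C(\la)\eta$. The first claim follows from \eqref{eq:cost} on letting $\eta\to0$.

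\emph{Step 3: the shape.} Suppose that $\sum_j\mathcal{W}(E_j)\leq w(\la)+2\zeta$, that is,
\[
\sum_jm_j^\gamma\big(1+c_d\,\mathsf{A}(E_j)^2\big)\leq\theta^{-\gamma}+2\zeta/\kappa_{\tau_\la}.
\]
The sum $\sum_jm_j^\gamma$ is at least $(\sum_jm_j)^\gamma$, and also at least $m_1^{-1/d}\sum_jm_j$. Together with \eqref{eq:masses}, this shows that as $\eta,\zeta\to0$, uniformly in $H$,
\[
\sum_jm_j\to1/\theta,\qquad m_1\to1/\theta,\qquad\mathsf{A}(E_1)\to0,\qquad\vol(F)\to1/\theta.
\]
Hence $\inf_x\vol(F\triangle(x+W_\la))\to0$. By Proposition~\ref{prop:coarse}(a) and (b), there are $\zeta\in(0,1)$ and $\eta_0>0$, independent of $b$, such that for $\eta\leq\eta_0$ and large $r$ our supposition forces $H$ to be $\e$-close to $rW_\la$.

Take also $C_\la\eta\leq\zeta$. Then every bottleneck that is not $\e$-close has $\sum_jG(F_j)\geq w(\la)+\zeta$, and \eqref{eq:cost} finishes the proof.
\end{proof}

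\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:ld} and Theorem~\ref{thm:shape}(i)]
Optimize Proposition~\ref{prop:upper} over $\la$, and combine it with Propositions~\ref{prop:lower} and~\ref{prop:zero}. This gives Theorem~\ref{thm:ld}. If $\la$ attains $J(b)$, then the second part of Proposition~\ref{prop:upper} bounds the conditional probability of failure in Theorem~\ref{thm:shape}(i) by $\exp(-(\zeta-o(1))r^{d-1})$.
\end{proof}

For $u>0$ put $r_n(u):=(d\log n/u)^{1/(d-1)}$, so that $\exp(-u\,r_n(u)^{d-1})=n^{-d}$.

\begin{lem}\label{lem:many}
Let $b\geq0$, $u>J(b)$ and $r=r_n(u)$. There is $c>0$ such that almost surely, for large $n$, the set $\CC_\infty\cap[-n,n]^d$ contains at least $n^c$ disjoint connected sets $H$ with $|H|\geq r^d$ and $|\po H|\leq br^{d-1}+1$.
\end{lem}

\begin{proof}
By Theorems~\ref{thm:ld} and~\ref{thm:Pete}(ii), there is $M$ such that the origin lies in an $(r,b)$-bottleneck with at most $Mr^d$ vertices with probability $n^{-dJ(b)/u+o(1)}$. Let $e$ be the edge from $0$ to $e_1:=(1,0,\dots,0)$. Let $\mathcal{A}$ be the event that some connected set $H$ with
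\[
0\in H\subset\{x_1\leq0\},\qquad r^d\leq|H|\leq Mr^d
\]
has at most $br^{d-1}$ open boundary edges other than $e$. Translating a rightmost vertex of the bottleneck to the origin costs a factor polynomial in $r$. So $\prob(\mathcal{A})\geq n^{-dJ(b)/u+o(1)}$.

Let $\rho:=\lceil(\log n)^2\rceil$, which exceeds $Mr^d+1$ for large $n$. The event $\mathcal{A}$ is independent of $e$ and of the edges inside $\{x_1\geq1\}$. By Theorem~\ref{thm:classic}(i), with probability bounded below, $e$ is open and $e_1$ is joined within $\{x_1\geq1\}$ to the boundary of $[-\rho,\rho]^d$. The intersection of this event with $\mathcal{A}$ depends only on the edges of $[-\rho,\rho]^d$, and has probability at least $n^{-d+3c}$ for some $c>0$.

The box $[-n,n]^d$ contains $n^{d-o(1)}$ disjoint translates of $[-\rho,\rho]^d$. By Chernoff's bound and Borel--Cantelli, for large $n$ the translated event occurs in at least $n^c$ of them. By Theorem~\ref{thm:classic}(ii) and Borel--Cantelli, for large $n$ every vertex of $[-n,n]^d$ that is joined to distance $\rho$ lies in $\CC_\infty$.
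\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Write $v=r^d$ and $u=d\log n/r^{d-1}$. By \eqref{eq:psi}, the supremum in \eqref{eq:profile} equals $\psi(u)r^{d-1}$. Note that $v=v_n$ corresponds to $u=w(\infty)$.

\emph{Step 1: fixed $u$.} We show that almost surely
\begin{align}\label{eq:window}
\vp_n\big(r_n(u)^d\big)\big/r_n(u)^{d-1}\longrightarrow\psi(u).
\end{align}
If $b>\psi(u)$, then $J(b)<u$, and Lemma~\ref{lem:many} bounds the upper limit by $b$. If $0\leq b<\psi(u)$, then $J(b)>u$. By Theorem~\ref{thm:ld}, the probability that an $(r_n(u),b)$-bottleneck meets $[-2n,2n]^d$ is then at most $n^{-c}$ for large $n$. This is summable along powers of two. Since $r_{2n}(u)/r_n(u)\to1$, monotonicity shows that the lower limit is at least $b$.

Taking $u<w(\infty)$ in \eqref{eq:window} gives $\vp_n(v)\geq c\log n$ for $v\geq(1+\e)v_n$. If $u>w(\infty)=J(0)$, then Lemma~\ref{lem:many} applies with $b=0$. A nonempty finite subset of $\CC_\infty$ has at least one open boundary edge, so $\vp_n(v)=1$ for $1\le v\leq(1-\e)v_n$.

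\emph{Step 2: small $u$.} Let $0<\e<b_*$, so that $J(b_*-\e)>0$. If $u_0$ is small, then
\[
\sum_n(2n+1)^d\sum_{r\in\Z,\ r\geq r_n(u_0)}\prob\big(\cE(r,b_*-\e)\big)<\infty
\]
by Theorem~\ref{thm:ld}. So almost surely, for large $n$,
\begin{align}\label{eq:none}
\text{no $(r,b_*-\e)$-bottleneck with $r\in\Z$ and $r\geq r_n(u_0)$ meets }[-n,n]^d.
\end{align}

Now let $r$ be an integer with $r_n(u_0)\leq r\leq n/(2D)$, where $D$ is as in Proposition~\ref{prop:lower}(ii). The box $[-n,n]^d$ contains at least $n/(4Dr)$ translates of $[-Dr,Dr]^d$ at mutual distances at least two. So it contains an $(r,b_*+\e)$-bottleneck with probability at least $1-e^{-cn}$. Almost surely, for large $n$, this holds for all such $r$. These bottlenecks lie in $\CC_\infty$, because a finite cluster containing one would violate \eqref{eq:none}.

Put $\alpha:=(4D)^{-d}$. Rounding $r$, we obtain $|\vp_n(v)-b_*v^\gamma|\leq2\e v^\gamma$ for all large $n$ and all $v\leq\alpha n^d$ with $u\leq u_0/2$.

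\emph{Step 3: uniformity.} Decrease $u_0$ so that $\psi(u_0)\geq b_*-\e$. Step 2 then covers $u\leq u_0/2$, with error $3\e v^\gamma$. For $u\geq2w(\infty)$ we have $\psi(u)=0$, and $\vp_n(v)=1$ by Step 1. In between, \eqref{eq:window} holds simultaneously for all rational $u$. Since $\vp_n$ is monotone and $\psi$ is continuous, the convergence is uniform on $[u_0/2,2w(\infty)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(ii)]
Let $u=J(b)$, so that $r_n=r_n(u)$ and $\psi(u)=b$. Take $\zeta$ from Proposition~\ref{prop:upper} for $\e/2$, and put $b':=b+\zeta/(2\la)$. Then $w(\la)+\zeta-\la b'=u+\zeta/2$. So for large $n$, with probability at least $1-n^{-c}$, every $(r_n,b')$-bottleneck meeting $[-2n,2n]^d$ is $(\e/2)$-close to $r_nW_\la$. Almost surely this holds for all large powers of two.

For general $n$, let $n'$ be the largest power of two not exceeding $n$. By \eqref{eq:window} and $r_{n'}/r_n\to1$, for large $n$ every set attaining $\vp_n(r_n^d)$ is an $(r_{n'},b')$-bottleneck. It is therefore $(\e/2)$-close to $r_{n'}W_\la$, and hence $\e$-close to $r_nW_\la$.
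\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The function $g(x):=\min(x/v_n,b_*x^\gamma)$ is increasing and subadditive. For large $n$, every connected subset of $\CC_\infty\cap[-n,n]^d$ with $x$ vertices has at least $(1-\e)g(x)$ open boundary edges. For $x\leq(1+\e)v_n$ this holds because the boundary is nonempty. For $x\geq Kv_n$ with $K$ large, it follows from \eqref{eq:none} with a smaller $\e$. In between, the boundary has at least $c\log n\geq K$ edges. The open boundary of an arbitrary set is the disjoint union of the open boundaries of its components, which gives the lower bound.

If $g(v)=b_*v^\gamma$, the upper bound follows from Theorem~\ref{thm:profile}, since $\psi\leq b_*$. Otherwise $v\leq(b_*v_n)^d$. In that case take the union of $\lceil v/((1-\e/4)v_n)\rceil$ of the sets given by Lemma~\ref{lem:many} with $b=0$ and $r^d=(1-\e/4)v_n$. Each contributes one boundary edge, and the rounding is negligible when $K$ is large.
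\end{proof}

\appendix
\section{Tools from percolation and geometry}

\subsection{Tools from percolation}
Throughout, $d\geq3$ and $p\in(p_c(d),1)$.

\begin{thm}[Pisztora \cite{Pisztora}, Penrose--Pisztora \cite{PP}]\label{thm:Pis}
For $\e\in(0,1/2]$ there is $c>0$ such that for large $L$ the following holds with probability at least $1-e^{-cL}$. The open subgraph of a lattice cube of side $L$ has exactly one component of diameter at least $\e L$, and this component has at least $(\theta-\e)L^d$ vertices.
\end{thm}

\begin{thm}[Rossignol--Th\'eret \cite{RT}]\label{thm:RT}
Let $Q$ be an oriented unit cube with normal $\nu$. Then $L^{1-d}\,\E\Xi(LQ)\to\beta(\nu)$, where $\beta$ is a norm. For every $\e>0$ there is $c>0$ such that for large integers $L$,
\[
\prob\big(\Xi(LQ)\leq(\beta(\nu)-\e)L^{d-1}\big)\leq e^{-cL^{d-1}}.
\]
\end{thm}

In \cite{RT} and \cite{Gold}, cuts separate the upper and lower halves of the inner vertex boundary of the cube. Up to errors $O(L^{d-2})$, our $\Xi$ lies between that quantity for the same cube and that quantity for a concentric cube with side larger by a constant. So the two conventions are interchangeable here.

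\begin{thm}[Pete {\cite[Theorems 1.1 and 1.2]{Pete}}]\label{thm:Pete}
There are $c,C>0$ such that for all $t\geq1$:

(i) The probability that the cluster of the origin is finite, and is joined to $\CC_\infty$ by at least $t$ closed edges, is at most $Ce^{-ct}$.

(ii) The probability that some finite connected $H\ni0$ has $|H|\geq t$ and $|\po H|\leq c|H|^\gamma$ is at most $C\exp(-ct^\gamma)$.
\end{thm}

\begin{thm}[{\cite{GM}, \cite[Chapters 7 and 8]{Grimmett}}]\label{thm:classic}
(i) With positive probability, the origin lies on an infinite open path in $\{x_1\geq0\}$.

(ii) The probability that the cluster of the origin is finite with diameter at least $\rho$ is at most $Ce^{-c\rho}$.
\end{thm}

\subsection{Tools from graph theory and geometry}

\begin{lem}[Tim\'ar \cite{Timar}]\label{lem:Timar}
Let $\Gamma\subset\Z^d$ be finite and $*$-connected. The vertices of the infinite $*$-component of $\Z^d\setminus\Gamma$ that are $*$-adjacent to $\Gamma$ form a $*$-connected set.
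\end{lem}

\begin{thm}[Minkowski, Kneser--S\"uss; see {\cite[Section 8.2]{Schneider}}]\label{thm:KS}
For full-dimensional convex polytopes $P_1,P_2$ there is a convex polytope $P$ with $\mu_P=\mu_{P_1}+\mu_{P_2}$. It satisfies $\vol(P)^\gamma\geq\vol(P_1)^\gamma+\vol(P_2)^\gamma$.
\end{thm}

\begin{thm}[Figalli--Maggi--Pratelli \cite{FMP}]\label{thm:FMP}
Let $\tau$ be a norm and let $0<\vol(E)<\infty$. Let $\mathsf{A}(E)$ be the infimum of $\vol(E\triangle W)/\vol(E)$ over translated dilates $W$ of $\widehat W_\tau$ with $\vol(W)=\vol(E)$. There is $c_d>0$ such that every such $E$ of finite perimeter satisfies
\[
\cI_\tau(E)\geq\kappa_\tau\vol(E)^\gamma\big(1+c_d\,\mathsf{A}(E)^2\big).
\]
\end{thm}

\begin{lem}\label{lem:cover}
Let $\tau$ be a norm, let $F$ have finite perimeter in an open set $\Omega$, and let $\e>0$. There are finitely many disjoint oriented cubes $Q_i\subset\Omega$, with sides $s_i$ and normals $\nu_i$, such that
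\[
\vol\big((F\triangle S_{Q_i})\cap Q_i\big)\leq\e s_i^d,\qquad\Big|\sum_is_i^{d-1}\tau(\nu_i)-\cI_\tau(F;\Omega)\Big|\leq\e.
\]
\end{lem}

\begin{proof}
The same statement for balls, with the areas of their equatorial discs in place of $s_i^{d-1}$, follows from De Giorgi's structure theorem and the Vitali covering theorem; see \cite[Section 14.3]{Cerf}. Fix finitely many disjoint cubes in the unit ball whose equatorial squares lie in the equatorial disc and cover all but a small fraction of it. Apply the statement for balls with a volume error that is small compared to the smallest of these cubes. Then place a rotated and rescaled copy of the fixed family in each ball.
\end{proof}

\end{document}
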